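\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp eigenvalue bounds for global eigenfamilies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 53C43; 58C40; 53C20}
\keywords{global eigenfamilies; Morse index; curvature bounds}

\begin{document}
\begin{abstract}
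Riedler and Siffert proved that $(\lambda,\mu)$-eigenfunctions on closed manifolds satisfy $\lambda\leq\mu<0$. We show that $(\mu-\lambda)/(\pi\sqrt{-\mu})$ is the mean Morse index of a geodesic, and deduce that the $\mu$-values of a closed manifold are discrete. For every $K\geq0$ and every dimension $m\geq3$ we determine the pairs $(\lambda,\mu)$ that occur with $\sec\leq K$. Under a lower bound on the sectional curvature, or a positive lower bound on the Ricci curvature, we prove inequalities which determine the possible pairs in the limit of large dimension. In particular, $\sec\geq K>0$ implies $\mu\leq-K$, with equality only for the round sphere.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\geq2$. A smooth function $f:M\to\C$ is a \emph{$(\lambda,\mu)$-eigenfunction} if
\[
\Delta f=\lambda f,\qquad \kappa(f,f)=\mu f^2,
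\]
where $\kappa(\varphi,\psi)=g(\nabla\varphi,\nabla\psi)$ is complex bilinear. A set of such functions is a \emph{$(\lambda,\mu)$-eigenfamily} if any two of its members satisfy $\kappa(\varphi,\psi)=\mu\varphi\psi$. All eigenfunctions are assumed to be non-constant.

These functions go back to Strichartz \cite{Str}. Gudmundsson and Sakovich \cite{GS} used eigenfamilies to build harmonic morphisms, and Gudmundsson and Munn \cite{GM1} used them to build minimal submanifolds. Many examples are known on spheres and other homogeneous spaces, see \cite{Rie,GM2}.

The general theory on closed manifolds was begun by Riedler and Siffert, whose basic result \cite[Theorem 1]{RS} is that $\lambda,\mu$ are real and
\begin{equation}\label{eq:RS}
\lambda\leq\mu<0.
\end{equation}
They also showed that the pairs $(\lambda,\mu)$ of a given manifold form a discrete set, and pointed out that their argument does not give discreteness of the $\mu$-values. Munn and Riedler \cite{MR} then characterised the case $\lambda=\mu$ by harmonic Riemannian submersions to a circle. We know of no earlier quantitative improvement of \eqref{eq:RS}.

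Our first result identifies the gap in \eqref{eq:RS}, with no assumption on the metric. Write $\ind_\gamma(T)$ for the Morse index of a geodesic segment $\gamma|_{[0,T]}$, i.e.\ the number of conjugate times in $(0,T)$ counted with multiplicity.

\begin{restatable}{theorem}{thmindex}\label{thm:index}
Let $f:M\to\C$ be a $(\lambda,\mu)$-eigenfunction. Every global maximum point of $|f|$ is the initial point of a unit speed geodesic $\gamma$, along which $|f|$ is constant, such that for all $T>0$
\[
\ind_\gamma(T)\ \leq\ \frac{\mu-\lambda}{\pi\sqrt{-\mu}}\,T\ \leq\ \ind_\gamma(T)+m-1.
\]
\end{restatable}

It is convenient to introduce the \emph{slope}
\[
k:=\frac{(\mu-\lambda)^2}{(m-1)^2\,|\mu|},\qquad\text{so that}\qquad \lambda=\mu-(m-1)\sqrt{-k\mu}.
\]
For $\lambda\neq\mu$ this is the slope of the cone associated with $f$ in \cite[Corollary 4.4]{RS}. Theorem \ref{thm:index} bounds it in terms of the conjugate radius $\conj(M)\in(0,\infty]$, which settles the discreteness question.

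\begin{restatable}{theorem}{thmupper}\label{thm:upper}
Every $(\lambda,\mu)$-eigenfunction on $M$ satisfies
\[
\mu-\frac{(m-1)\pi}{\conj(M)}\sqrt{-\mu}\ \leq\ \lambda\ \leq\ \mu.
\]
In particular:
\begin{enumerate}
\item If $\sec\leq K$ with $K\geq0$, then $k\leq K$.
\item If $M$ has no conjugate points, then $\lambda=\mu$.
\item For each $\mu_0<0$, only finitely many pairs $(\lambda,\mu)$ with $\mu\geq\mu_0$ occur on $M$.
\end{enumerate}
\end{restatable}

A lower curvature bound restricts $\mu$ as well as the slope. For $K\in\R$ and $k>0$ put
\begin{equation}\label{eq:F}
F(K,k):=\max_{\xi\in[0,1]}\Big[(1-\xi)K+\frac{\xi}{k}\big((1-\xi)k+\xi K\big)_+^2\Big],\qquad t_+:=\max(t,0).
\end{equation}

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Suppose that $\sec\geq K$ with $K\in\R$, and that $M$ carries a $(\lambda,\mu)$-eigenfunction. Then $k\geq K$, and if $\lambda\neq\mu$ then $-\mu\geq F(K,k)$. In particular:
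\begin{enumerate}
\item If $K=0$, then $1\leq\lambda/\mu\leq1+\frac{3\sqrt3}{2}(m-1)$.
\item If $K>0$, then
\[
\lambda\leq\mu-(m-1)\sqrt{-K\mu}\qquad\text{and}\qquad\mu\leq-K.
\]
The value $\mu=-K$ occurs only on the round sphere of curvature $K$.
\end{enumerate}
\end{restatable}

Part (2) strengthens both inequalities of \eqref{eq:RS}. Together its two estimates refine the Lichnerowicz bound $\lambda\leq-mK$. For the Ricci curvature one has the following.

\begin{restatable}{theorem}{thmricci}\label{thm:ricci}
Suppose that $\Ric\geq(m-1)K>0$. Then every $(\lambda,\mu)$-eigenfunction on $M$ satisfies
\[
\lambda\leq\mu-(m-1)K.
\]
If equality holds then $\lambda/\mu\in\{2,\dots,m\}$, and if moreover $\lambda/\mu=m$ then $M$ is the round sphere of curvature $K$.
\end{restatable}

Finally we show that these estimates are optimal.

\begin{restatable}{theorem}{thmsharp}\label{thm:sharp}
Let $\mu<0$ be arbitrary.
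\begin{enumerate}
\item Let $m\geq3$ and $k>0$. Some metric on $S^m$ with $\sec\leq k$ carries a $(\lambda,\mu)$-eigenfunction of slope $k$. If $\mu\leq-k$, then so does some metric on $S^m$ with $\sec\geq k$.
\item Let $k>\max(K,0)$ and $-\mu>F(K,k)$. For all large $m$, some metric on $S^m$ with $\sec\geq K$ carries a $(\lambda,\mu)$-eigenfunction of slope $k$.
\item Let $\tau>K>0$. For infinitely many $m$, some closed $m$-manifold with $\Ric\geq(m-1)K$ carries a $(\mu-(m-1)\tau,\,\mu)$-eigenfunction.
\end{enumerate}
\end{restatable}

Flat tori realise all pairs $\lambda=\mu<0$. Hence, for each $m\geq3$ and $K\geq0$, the pairs that occur on closed $m$-manifolds with $\sec\leq K$ are \emph{exactly} those with
\[
\mu-(m-1)\sqrt{-K\mu}\ \leq\ \lambda\ \leq\ \mu\ <\ 0.
\]
By part (2), no larger function of $K$ and $k$ can replace $F$ in the range $k>K$, and the constant $\frac{3\sqrt3}{2}$ cannot be lowered. We do not determine the best replacement for $F$ in a fixed dimension. By part (3), a Ricci bound gives no dimension-free estimate of the form $\mu\leq-\epsilon K$.

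\textbf{Organisation:} Section \ref{sec:prelim} collects pointwise identities. Theorems \ref{thm:index} and \ref{thm:upper} are proved in Section \ref{sec:index}. Sections \ref{sec:sec} and \ref{sec:ricci} treat lower bounds on the sectional and the Ricci curvature. Section \ref{sec:existence} contains the constructions for Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}
In this section we fix notation and differentiate the polar form of the eigenfunction equations. Standard facts from comparison geometry can be found in \cite{Pet}. We also use Obata's theorem \cite{Oba}: if $\Ric\geq(m-1)K>0$ and $-mK$ is an eigenvalue of $\Delta$, then $M$ is the round sphere of curvature $K$.

Let $f$ be a $(\lambda,\mu)$-eigenfunction, normalised by $\max|f|=1$. In view of \eqref{eq:RS} we set
\[
\nu:=\sqrt{-\mu}>0,\qquad c:=\mu-\lambda=(m-1)\nu\sqrt k\geq0.
\]
Let $M^*:=\{f\neq0\}$ and $\Sigma:=\{|f|=1\}$. On $M^*$ write locally $f=e^{u+ih}$ with $u,h$ real. The objects
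\[
u=\ln|f|,\quad X:=\nabla u,\quad Y:=\nabla h,\quad U:=\nabla X,\quad V:=\nabla Y,\quad p:=|X|^2
\]
are defined on all of $M^*$, and $U,V$ are symmetric endomorphisms. The eigenfunction equations read $\Delta\ln f=-c$ and $\kappa(\ln f,\ln f)=-\nu^2$. As in \cite[Lemma 6.1]{RS}, this means
\begin{equation}\label{eq:polar}
\Delta u=-c,\qquad\Delta h=0,\qquad\langle X,Y\rangle=0,\qquad|Y|^2=p+\nu^2.
\end{equation}
Passing from $f$ to $f^d$ multiplies $\nu$ and $c$ by $d$, so it preserves $k$. Rescaling the metric multiplies $\lambda,\mu,k$ and $\sec$ by a common factor.

\begin{lemma}\label{lem:identities}
On $M^*$ one has:
\begin{enumerate}
\item $UX=VY=\frac12\nabla p$ and $UY=-VX$;
\item $\langle UX,X\rangle=-\langle UY,Y\rangle$ and $\langle VX,X\rangle=-\langle VY,Y\rangle$;
\item $\frac12\Delta p=|U|^2+\Ric(X,X)=|V|^2+\Ric(Y,Y)$;
\item $\langle R(X,Y)Y,X\rangle=\frac12\nabla^2p(X,X)+\frac12\nabla^2p(Y,Y)+\frac14|\nabla p|^2-3|UY|^2$.
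\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating the last two equations of \eqref{eq:polar} gives (1). Then (2) follows from the symmetry of $U$ and $V$. Part (3) is Bochner's formula for $u$ and for $h$.

By (1) we have $\nabla_YY=\frac12\nabla p$, $\nabla_XY=-UY$ and $[X,Y]=-2UY$. Hence
\[
R(X,Y)Y=\tfrac12\nabla_X\nabla p+\nabla_Y(UY)+2VUY.
\]
Now $\langle VUY,X\rangle=-|UY|^2$. Since $\langle UY,X\rangle=\frac12Yp$, we also have
\[
\langle\nabla_Y(UY),X\rangle=\tfrac12YYp-|UY|^2=\tfrac12\nabla^2p(Y,Y)+\tfrac14|\nabla p|^2-|UY|^2.
\]
This gives (4).
\end{proof}

\section{The eigenvalues and conjugate points}\label{sec:index}
In this section we study $f$ along $\Sigma$. The powers $f^d$ behave like Gaussian beams there, and the complex Riccati equation below is familiar from that theory \cite{Ral}.

\thmindex*

\begin{lemma}\label{lem:riccati}
An integral curve $\gamma$ of $Y/\nu$ with $\gamma(0)\in\Sigma$ is a unit speed geodesic $\R\to\Sigma$. Along $\gamma$, the symmetric tensor $H:=(V-iU)/\nu$ annihilates $\dot\gamma$ and satisfies
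\[
H'+H^2+R_\gamma=0,\qquad\im H\geq0,\qquad\tr H=ic/\nu,
\]
where $R_\gamma=R(\cdot,\dot\gamma)\dot\gamma$.
\end{lemma}
\begin{proof}
Since $Yu=0$, the curve stays in the compact set $\Sigma$, where $X=0$, $|Y|=\nu$ and $U\leq0$. The complex vector field $Z:=(Y-iX)/\nu$ has $\nabla Z=H$. Lemma \ref{lem:identities}(1) gives $\nabla_ZZ=HZ=0$ on $M^*$. So for every vector field $E$,
\begin{equation}\label{eq:riccati}
R(E,Z)Z=-\nabla_Z(HE)-H[E,Z]=-(\nabla_ZH)E-H^2E.
\end{equation}
Along $\gamma$ we have $Z=\dot\gamma$. All claims now follow, the last one from \eqref{eq:polar}.
\end{proof}

Using a parallel orthonormal frame of $\dot\gamma^\perp$, we regard $H$ and $R_\gamma$ as square matrices of size $m-1$. Let $C,S$ be the matrix solutions of $J''+R_\gamma J=0$ with $C(0)=S'(0)=I$ and $C'(0)=S(0)=0$. Then $\ind_\gamma(T)=\sum_{0<t<T}\dim\ker S(t)$. The next lemma is a form of the classical relation between the Morse and Maslov indices, cf.\ \cite{Arn}. We include a proof.

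\begin{lemma}\label{lem:maslov}
Let $Q$ be a complex symmetric matrix with $\im Q>0$. Then $C+SQ$ is invertible for all $t$. The continuous argument $\phi_Q$ of $\det(C+SQ)$ with $\phi_Q(0)=0$ satisfies
\[
0\leq\phi_Q(T)-\pi\ind_\gamma(T)\leq(m-1)\pi\qquad\text{for all }T>0.
\]
\end{lemma}
\begin{proof}
For $J=C+SQ$ the matrix $J^*J'-J'^*J$ is constant and equal to $2i\im Q$. So $J(t)v=0$ forces $v=0$.

Conjugate times are isolated and $\ind_\gamma$ is left continuous, so it suffices to treat non-conjugate $T$. At non-conjugate times $t>0$ put $D:=S^{-1}C$. The fundamental matrix of the Jacobi equation is symplectic. Hence $D$ is symmetric and $D'=-S^{-1}(S^{-1})^{\top}<0$.

The eigenvalues of $D+Q$ have positive imaginary part. Let $\alpha_Q\in(0,(m-1)\pi)$ be the sum of their arguments, each taken in $(0,\pi)$. As $\det S$ is real, $\phi_Q-\alpha_Q\in\pi\mathbb Z$. By continuity this difference is independent of $Q$ and locally constant in $t$. It remains to show that it equals $\pi\ind_\gamma(t)$ for $Q=iI$.

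In this case $\alpha_Q=\sum_j\alpha_j$, where the $\cot\alpha_j$ are the ordered eigenvalues of $D$. Each $\alpha_j\in(0,\pi)$ increases between conjugate times. It tends to $0$ as $t\downarrow0$, because $tD\to I$. The numbers $e^{2i\alpha_j}$ are the eigenvalues of the unitary matrix
\[
W:=(D-iI)^{-1}(D+iI)=I+2i(C-iS)^{-1}S,
\]
and the last expression is continuous for all $t$. At a conjugate time of multiplicity $r$, the eigenvalue $1$ of $W$ has multiplicity $r$. By monotonicity, exactly $r$ of the $\alpha_j$ tend to $\pi$ from the left, and exactly $r$ tend to $0$ from the right. The remaining left and right limits agree up to order. Thus $\alpha_Q$ drops by $r\pi$, while $\phi_Q$ is continuous. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Take $\gamma$ from Lemma \ref{lem:riccati}. The solution of $J'=HJ$ with $J(0)=I$ solves the Jacobi equation, so $J=C+SH(0)$. Liouville's formula gives $\det J(t)=e^{ict/\nu}$. Apply Lemma \ref{lem:maslov} to $Q=H(0)+i\epsilon I$. As $\epsilon\downarrow0$, the function $\det(C+SQ)$ converges to $e^{ict/\nu}$ uniformly on $[0,T]$. Hence $\phi_Q(T)\to cT/\nu$, and the theorem follows.
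\end{proof}

\thmupper*
\begin{proof}
For $T<\conj(M)$ we have $\ind_\gamma(T)=0$, so $cT\leq(m-1)\pi\nu$. This gives the inequality and (2). Part (1) follows from Rauch's estimate $\conj(M)\geq\pi/\sqrt K$.

If $\mu\geq\mu_0$, the inequality confines $\lambda$ to a bounded interval. Now $\lambda$ and $2(\lambda+\mu)$ are the Laplace eigenvalues of $f$ and $f^2$. As the spectrum is discrete, each can take only finitely many values. This gives (3).
\end{proof}

An upper bound on the Ricci curvature does not suffice in part (1).

\begin{example}
Let $(N,g_N)$ be a closed hyperbolic surface. Let $\psi_1,\dots,\psi_4$ be the functions $\pm x_1\pm x_2\pm x_3$ on the unit sphere $S^2$ with an even number of minus signs. Then $\sum\psi_j=0$ and $\sum d\psi_j^2=4g_{S^2}$. Equip $S^2\times N^4$ with the metric
\[
g_{S^2}+\delta\sum_je^{2\psi_j}g_N^{(j)}.
\]
The fibres over $S^2$ have constant volume density, so $x_1+ix_2$ is a $(-2,-1)$-eigenfunction. By the warped product formulas the Ricci tensor is diagonal. It has the eigenvalue $-7$ along $S^2$ and $2\psi_j-\delta^{-1}e^{-2\psi_j}$ along the $j$-th copy of $N$. So $\Ric<0$ for small $\delta$, although $\lambda\neq\mu$.
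\end{example}

\section{Lower bounds on the sectional curvature}\label{sec:sec}
In this section we apply the maximum principle to a function of $u$ and $|\nabla u|^2$, in the tradition of Weinberger \cite{Wei} and Kr\"oger \cite{Kro}. Our test function has two pieces. Where $|\nabla u|$ is small we use Bochner's formula, and where it is large we use the curvature of the plane spanned by $X$ and $Y$.

\thmlower*

\begin{lemma}\label{lem:max}
Let $\beta:[0,\infty)\to(0,\infty)$ be continuous and piecewise smooth, and put $q(t):=\beta(t)^2/(t+\nu^2)^2$. Suppose that
\[
G:=u+\int_0^p\frac{dt}{2\beta(t)}
\]
has a local maximum at $o\in M^*$. Then at $o$
\begin{equation}\label{eq:A}
\frac{c^2}{m-1}+\Ric(X,X)\leq c\beta+2\beta p\Big(\beta'-\frac{\beta}{p+\nu^2}\Big),
\end{equation}
and, if $p(o)>0$,
\begin{equation}\label{eq:B}
\sec(X,Y)\leq\nu^2q+p(p+\nu^2)q'.
\end{equation}
Here $\beta$ and $q$ are evaluated at $p(o)$. At a corner, the derivatives are taken on the side on which $\beta'$ is larger.
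\end{lemma}
\begin{proof}
With this convention,
\[
\int_{p(o)}^{p(o)+s}\frac{dt}{2\beta(t)}\geq\frac{s}{2\beta}-\frac{\beta's^2}{4\beta^2}+O(|s|^3).
\]
Expanding $G$ along geodesics through $o$ therefore gives, at $o$,
\begin{equation}\label{eq:second}
\nabla p=-2\beta X,\qquad\tfrac12\nabla^2p\leq2\beta\beta'\,du\otimes du-\beta U.
\end{equation}
By Lemma \ref{lem:identities}(1),(2) it follows that
\begin{equation}\label{eq:diag}
\langle UX,X\rangle=-\beta p,\qquad\langle UY,Y\rangle=\beta p.
\end{equation}

If $p>0$, choose an orthonormal basis starting with $X/|X|$ and $Y/|Y|$. Then $U_{11}=-\beta$ and $U_{22}=\beta p/(p+\nu^2)$. Since $\tr U=-c$, the Cauchy--Schwarz inequality for $m-1$ terms gives
\[
|U|^2\geq(U_{11}+U_{22})^2+\sum_{j\geq3}U_{jj}^2-2U_{11}U_{22}\geq\frac{c^2}{m-1}+\frac{2\beta^2p}{p+\nu^2}.
\]
If $p=0$ the resulting bound still holds, because then $UY=-VX=0$ and $Y\neq0$. Taking the trace in \eqref{eq:second} and using Lemma \ref{lem:identities}(3) yields \eqref{eq:A}.

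By \eqref{eq:diag} we have $|UY|^2\geq\beta^2p^2/(p+\nu^2)$. Insert this and \eqref{eq:second} into Lemma \ref{lem:identities}(4). The two terms coming from $-\beta U$ cancel, and we get
\[
p(p+\nu^2)\sec(X,Y)\leq2\beta\beta'p^2+\beta^2p-\frac{3\beta^2p^2}{p+\nu^2}.
\]
For $p>0$ this says
\[
\sec(X,Y)\leq\frac{2\beta\beta'p}{p+\nu^2}+\frac{\beta^2(\nu^2-2p)}{(p+\nu^2)^2}=\nu^2q+p(p+\nu^2)q'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The bound $k\geq K$ is trivial for $K\leq0$. Let $K>0$ and $T>\pi/\sqrt K$. The index form of $\gamma|_{[0,T]}$ is negative definite on the fields $\sin(\pi t/T)E(t)$ with $E$ parallel and normal. So $\ind_\gamma(T)\geq m-1$, and Theorem \ref{thm:index} gives $\sqrt k\geq\pi/T$. Hence $k\geq K$.

Now let $\lambda\neq\mu$, and assume for contradiction that $\nu^2<F(K,k)$. Then some $\xi\in(0,1)$ satisfies
\begin{equation}\label{eq:contra}
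\nu^2<(1-\xi)K+\frac\xi k\big((1-\xi)k+\xi K\big)_+^2.
\end{equation}
Here $(1-\xi)k+\xi K>0$, since otherwise $K<0$ and the right-hand side is negative. Put
\[
\tau:=\frac{c}{m-1}=\nu\sqrt k,\qquad\ell(t):=\tau+\frac{Kt}{\tau},\qquad p_0:=\frac{\xi\nu^2}{1-\xi}.
\]
Then $\ell(p_0)/(p_0+\nu^2)=((1-\xi)k+\xi K)/\tau>0$. So $\ell>0$ on $[0,p_0]$, and \eqref{eq:contra} becomes
\[
\frac{\ell(p_0)^2}{(p_0+\nu^2)^2}>1+\frac{\nu^2-K}{p_0}.
\]
We can therefore choose $\eta\in(0,1)$ close to $1$, and then $\epsilon>0$, such that
\[
\frac{\eta^2\ell(p_0)^2}{(p_0+\nu^2)^2}=q_\epsilon(p_0),\qquad\text{where}\quad q_\epsilon(t):=1+\epsilon+\frac{(1+2\epsilon)\nu^2-K}{t}.
\]
The function $q_\epsilon$ is monotone, and it is positive at $p_0$ and at infinity. Thus
\[
\beta(t):=\begin{cases}\eta\,\ell(t),&0\leq t\leq p_0,\\ (t+\nu^2)\sqrt{q_\epsilon(t)},&t\geq p_0,\end{cases}
\]
is positive, continuous and piecewise smooth. Let $G$ be as in Lemma \ref{lem:max}.

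For large $t$ we have $1/\beta(t)=(1+\epsilon)^{-1/2}t^{-1}+O(t^{-2})$. Moreover $p\leq e^{-2u}\max|\nabla f|^2$ and $u\leq0$. Hence
\[
G\leq\big(1-(1+\epsilon)^{-1/2}\big)u+\mathrm{const}.
\]
So the superlevel sets of $G$ are compact in $M^*$, and $G$ attains its maximum at some $o\in M^*$. Lemma \ref{lem:max} applies at $o$, with $\beta$ and $\beta'$ both given by one of the two branches.

For the first branch, the left-hand side of \eqref{eq:A} is at least $c\tau+(m-1)Kp=c\,\ell(p)$, which exceeds $c\beta$. The right-hand side is at most $c\beta$, because
\[
\beta'-\frac{\beta}{p+\nu^2}=\frac{\eta\,\nu^2(K-k)}{\tau(p+\nu^2)}\leq0.
\]
For the second branch, \eqref{eq:B} gives
\[
K\leq\nu^2q_\epsilon+p(p+\nu^2)q_\epsilon'=K-\epsilon\nu^2.
\]
Both cases are impossible, so $\nu^2\geq F(K,k)$.

Part (1) follows from $F(0,k)=k\max_\xi\xi(1-\xi)^2=\frac4{27}k$. In part (2) we have $k\geq K>0$, which is the first inequality. The function maximised in \eqref{eq:F} has value $K$ and derivative $k-K$ at $\xi=0$. Hence $-\mu\geq K$, and equality forces $k=K$. In that case $\lambda=-mK$, and Obata's theorem applies.
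\end{proof}

\section{Lower bounds on the Ricci curvature}\label{sec:ricci}
In this section we use that the harmonic function $h$ satisfies, in every dimension, the Kato inequality of a harmonic function on a surface.

\begin{lemma}\label{lem:kato}
On $M^*$ one has $\Delta\ln|Y|\geq\Ric(Y,Y)/|Y|^2$.
\end{lemma}
\begin{proof}
Put $e_2:=Y/|Y|$. Lemma \ref{lem:identities}(1),(3) gives
\[
|Y|^2\,\Delta\ln|Y|=\Ric(Y,Y)+|V|^2-2|Ve_2|^2.
\]
If $X=0$ then $Ve_2=0$, and we are done. Otherwise complete $e_1:=X/|X|$ and $e_2$ to an orthonormal basis. Then
\[
|V|^2-2|Ve_2|^2=\sum_{i,j\neq2}V_{ij}^2-V_{22}^2\geq V_{11}^2-V_{22}^2.
\]
This is non-negative, since $pV_{11}=-(p+\nu^2)V_{22}$ by Lemma \ref{lem:identities}(2).
\end{proof}

\thmricci*
\begin{proof}
Suppose that $c\leq(m-1)K$. The function $P:=\frac12(|\nabla f|^2+\nu^2|f|^2)$, formed with the Hermitian norm, is smooth on $M$. On $M^*$ it equals $e^{2u}|Y|^2$, so Lemma \ref{lem:kato} gives
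\begin{equation}\label{eq:P}
\tfrac12\Delta\ln P\geq(m-1)K-c\geq0.
\end{equation}
Thus $\Delta P\geq0$ on the closure of $M^*$, while $P$ vanishes outside this closure. So $P$ is subharmonic on $M$ and hence constant. Now \eqref{eq:P} forces $c=(m-1)K$. This proves the inequality, and it shows that $P$ is constant in the case of equality.

In that case, evaluating on $\Sigma$ gives $P=\nu^2$, i.e.\ $p=\nu^2(e^{-2u}-1)$. Taking Hessians at a point of $\Sigma$ yields $U^2=-\nu^2U$. Hence $c=r\nu^2$, where $r$ is the rank of $U$ at that point. Since $c>0$ and $UY=0$ there, we have $1\leq r\leq m-1$, and $\lambda/\mu=r+1$. If $r=m-1$, then $\nu^2=K$ and $\lambda=-mK$, so Obata's theorem applies.
\end{proof}

\begin{remark}
Equality holds for $x_1+ix_2$ on the round $S^m$, with $\lambda/\mu=m$. It also holds for $x_1+ix_2$ on the Einstein product $S^j\times S^{m-j}$, $2\leq j\leq m-2$, with $\lambda/\mu=j$.
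\end{remark}

\section{Existence of eigenfunctions with prescribed eigenvalues}\label{sec:existence}
In this section we attach a metric on $S^m$ and an eigenfunction to every smooth function $y:[0,1]\to(0,\infty)$. We then choose $y$ to suit each curvature bound.

Let $n:=m-2\geq1$. Write the points of $S^m\subset\C\times\R^{n+1}$ as $(e^{i\theta}\cos\vartheta,\ \omega\sin\vartheta)$, with $\vartheta\in[0,\frac\pi2]$ and $\omega\in S^n$. We regard $y$ as a function of $\xi:=\sin^2\vartheta$, which is smooth on $S^m$. Put
\[
y_0:=y(0),\qquad y_1:=y(1),\qquad z:=y_0+\frac{y_0-y}{n},
\]
and define
\begin{gather*}
g_y:=\frac{d\vartheta^2}{y^2}+\varphi^2d\theta^2+\psi^2g_{S^n},\qquad
\varphi:=\frac{\cos\vartheta}{y_1},\qquad
\psi:=\frac{\sin\vartheta}{y_0}\exp\int_0^\xi\frac{z(s)-y(s)}{2s\,y(s)}\,ds,\\
f_y:=e^{i\theta}\cos\vartheta\,\exp\int_0^\xi\frac{y(s)-y_1}{2(1-s)\,y(s)}\,ds.
\end{gather*}

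\begin{proposition}\label{prop:model}
The metric $g_y$ and the function $f_y$ are smooth on $S^m$, and $f_y$ is an eigenfunction with $\mu=-y_1^2$ and $k=y_0^2$. Every sectional curvature of $g_y$ is a convex combination of
\[
K_1=(\xi y^2)',\qquad K_2=yz,\qquad K_3=yz+(1-\xi)\Big(\frac{z(y-z)}{\xi}+\frac{2yy'}{n}\Big)
\]
and a function $K_4$. If $z>0$, then $\min K_3\leq K_4\leq\max K_3$. The eigenvalues of the Ricci tensor are $K_1+nK_3$, $K_1+nK_2$ and $K_2+K_3+(n-1)K_4$.
\end{proposition}
\begin{proof}
Both integrands are smooth on $[0,1]$, so $f_y$ is smooth. Smooth functions of $\xi$ are even in $\vartheta$ and in $\frac\pi2-\vartheta$. Moreover $\psi/\vartheta\to1/y_0$ at $\vartheta=0$, and $\varphi/(\frac\pi2-\vartheta)\to1/y_1$ at $\vartheta=\frac\pi2$. These limits agree with the length of $\partial_\vartheta$, so $g_y$ closes up smoothly at both ends.

Let a dot denote the unit derivative $y\,\partial_\vartheta$, and put $u=\ln|f_y|$. The definitions give
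\[
\dot\xi=2y\sin\vartheta\cos\vartheta,\qquad\dot\varphi/\varphi=-y\tan\vartheta,\qquad\dot\psi/\psi=z\cot\vartheta,\qquad\dot u=-y_1\tan\vartheta.
\]
The function $\theta$ is harmonic, and its gradient is orthogonal to $\nabla u$. Further,
\[
|\nabla\theta|^2-\dot u^2=y_1^2,\qquad
\Delta u=-y_1\frac{(\psi^n\sin\vartheta)^{\cdot}}{\psi^n\cos\vartheta}=-y_1(y+nz)=-(m-1)y_0y_1.
\]
So \eqref{eq:polar} holds on a dense set with $\nu=y_1$ and $\sqrt k=y_0$, and $f_y$ is an eigenfunction as claimed.

The curvature operator of a doubly warped product is diagonal in an adapted frame \cite[Section 4.2]{Pet}, with entries
\[
K_1=-\frac{\ddot\varphi}{\varphi},\qquad K_2=-\frac{\dot\varphi\dot\psi}{\varphi\psi},\qquad K_3=-\frac{\ddot\psi}{\psi},\qquad K_4=\frac{1-\dot\psi^2}{\psi^2}.
\]
The last entry is absent when $n=1$. Using $z'=-y'/n$ one obtains the stated formulas. Finally $(1-\dot\psi^2)^{\cdot}=K_3\,(\psi^2)^{\cdot}$, and both $1-\dot\psi^2$ and $\psi^2$ vanish at $\vartheta=0$. If $z>0$ then $\psi$ is increasing, so $K_4$ is a weighted mean of values of $K_3$.
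\end{proof}

If $y$ is fixed and $n\to\infty$, then $K_1$ does not change and $z\to y_0$. Since $y-z=\frac{n+1}{n}(y-y_0)$, we have, uniformly on $[0,1]$,
\begin{equation}\label{eq:limits}
K_2\to y_0y,\qquad K_3\to\frac{y_0y-(1-\xi)y_0^2}{\xi}.
\end{equation}

\thmsharp*
\begin{proof}
Write $\nu=\sqrt{-\mu}$.

(1) By scaling we may assume $k=1$. For an integer $d\geq1$, let $y$ be affine with $y_0=1$ and $y_1=\nu/d$. Then $f_y^d$ has slope $1$ and the prescribed value of $\mu$. Suppose that $y_1\leq n$. Then $z>0$, and
\[
K_1-1=y^2-1+2\xi yy',\qquad K_2-1=(y-1)\Big(1-\frac yn\Big),\qquad y-z=\frac{n+1}{n}(y-1).
\]
So $K_1-1$, $K_2-1$ and $K_3-K_2$ are all non-positive if $y_1\leq1$, and all non-negative if $y_1\geq1$.

Choosing $d\geq\nu$ thus gives $\sec\leq1$. If $\nu\geq1$ and $m\geq4$, then $d=\lfloor\nu\rfloor$ gives $1\leq y_1<2\leq n$, and so $\sec\geq1$. If $\nu\geq1$ and $m=3$, we use the Berger metric $g_\alpha$ of \cite[Example 4.5]{RS} with $\alpha=1/\nu$. It carries a $(-\nu^2-2\nu,-\nu^2)$-eigenfunction, and its sectional curvatures lie in $[1,4\nu-3]$.

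(2) Put $y_*:=((1-\xi)k+\xi K)/\sqrt k$. For $\delta>0$ set
\[
\tilde y:=\tfrac12\Big(y_*+\sqrt{y_*^2+\delta\xi}\Big)+\delta\xi,\qquad E:=(1-\xi)K+\xi\tilde y^2.
\]
The function $\tilde y$ is smooth and positive, with $\tilde y(0)=\sqrt k$ and $\tilde y\geq y_*+\delta\xi$. It converges uniformly to $(y_*)_+$ as $\delta\to0$. Since $F(K,k)<\nu^2$, we can fix $\delta$ such that $E<\nu^2$ on $[0,1]$.

As $E'(0)=k-K>0$, there is $\xi_1\in(0,1)$ with $E'>0$ on $[0,\xi_1]$. Let $\chi$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[\xi_1,1]$. Define $y>0$ by
\[
y^2:=\tilde y^2+\chi\,\frac{\nu^2-E}{\xi}.
\]
Then $y_0=\sqrt k$, $y_1=\nu$ and
\[
K_1=K+(1-\chi)E'+\chi'(\nu^2-E)\geq K.
\]
Since $y\geq y_*+\delta\xi$, the two limits in \eqref{eq:limits} are at least $(1-\xi)k+\xi(K+\delta\sqrt k)$ and $K+\delta\sqrt k$, respectively. Both exceed $K$ on $[0,1]$. By Proposition \ref{prop:model}, $g_y$ has $\sec\geq K$ for all large $n$.

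(3) Choose an integer $j\geq2$ with $j\tau^2>K\nu^2$. Let $y$ be affine with $y_0=j\tau/\nu$ and $y_1=\nu$. The limits in \eqref{eq:limits} are $(1-\xi)y_0^2+\xi j\tau$ and $j\tau$, and both exceed $jK$ on $[0,1]$. So for large $n$ the metric $g_y$ on $S^{n+2}$ has $\Ric\geq(n+1)jK$, while $f_y$ has $\mu-\lambda=(n+1)j\tau$.

Take the product with a sufficiently small round sphere of dimension $(n+1)(j-1)$, and pull back $f_y$. The dimension $m$ of the product satisfies $m-1=(n+1)j$, which gives the claim.
\end{proof}

\begin{remark}
The assumption $m\geq3$ in part (1) is necessary. For $m=2$ the eigenvalues of $H$ on $M^*$ are $0$ and $ic/\nu$, and $g(Z,Z)=1$. The trace of \eqref{eq:riccati} then shows that the Gauss curvature equals $k$ on $M^*$, which is dense by unique continuation. If $k>0$, the spectrum of the round $S^2$ forces $-\mu/k$ to be the square of an integer.
\end{remark}

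\begin{thebibliography}{99}
\bibitem{Arn} V.~I. Arnol'd, \emph{On a characteristic class entering into conditions of quantization}, Funct. Anal. Appl. \textbf{1} (1967), 1--13.
\bibitem{GM1} S. Gudmundsson and T.~J. Munn, \emph{Minimal submanifolds via complex-valued eigenfunctions}, J. Geom. Anal. \textbf{34} (2024), 190.
\bibitem{GM2} S. Gudmundsson and T.~J. Munn, \emph{Complex-valued harmonic morphisms on isotropy irreducible homogeneous spaces}, arXiv:2612.13304.
\bibitem{GS} S. Gudmundsson and A. Sakovich, \emph{Harmonic morphisms from the classical compact semisimple Lie groups}, Ann. Global Anal. Geom. \textbf{33} (2008), 343--356.
\bibitem{Kro} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. \textbf{36} (1992), 315--330.
\bibitem{MR} T.~J. Munn and O. Riedler, \emph{$(\lambda,\lambda)$-eigenfunctions on compact manifolds}, arXiv:2409.16932.
\bibitem{Oba} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.
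\bibitem{Pet} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.
\bibitem{Ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, Studies in partial differential equations, MAA Stud. Math. 23, 1982, 206--248.
\bibitem{Rie} O. Riedler, \emph{Polynomial harmonic morphisms and eigenfamilies on spheres}, arXiv:2310.19565.
\bibitem{RS} O. Riedler and A. Siffert, \emph{Global eigenfamilies on closed manifolds}, arXiv:2401.17750.
\bibitem{Str} R.~S. Strichartz, \emph{Harmonic analysis as spectral theory of Laplacians}, J. Funct. Anal. \textbf{87} (1989), 51--148.
\bibitem{Wei} H.~F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.
\end{thebibliography}
\end{document}
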